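# A short proof of the Leray–Serre spectral sequence for symplectic cohomology

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We reprove the following theorem. The definitions are in §2.

**Theorem** (Oancea [O, Theorem A]). *Let $F\to E\to B^{2n}$ be a negative symplectic fibration, with $B$ symplectically aspherical and $E$ monotone. For every coefficient field and all $-\infty\le a<b\le\infty$ there is a spectral sequence*
$$E_2^{p,q}(a,b)\cong H^{n+p}\big(B;\mathcal{FH}^q_{[a,b]}(F)\big)\ \Longrightarrow\ FH^{p+q}_{[a,b]}(E),$$
*where $\mathcal{FH}^q_{[a,b]}(F)$ is a local system with fibre $FH^q_{[a,b]}(F)$. From $E_2$ on it is canonical, and it is compatible with the truncation morphisms.*

**Previous work.** The only proof of the full theorem that I know is the one in [O]; I could not search the literature. Hutchings [H] constructs a similar spectral sequence, but it converges to the Floer homology of a family rather than that of a total space. Ritter [R] treats negative line bundles by other methods.

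I keep Oancea's plan: modify Floer's equation so that its solutions project to gradient lines in $B$, then filter by Morse index. The resulting complex is of Hutchings's type.

**What is new.** Each of the four long steps of [O] is removed or replaced by a short argument.

1. *No asymptotically linear Hamiltonians* ([O, §4.1]). We cut off the Morse function at infinity, so the ordinary maximum principle applies. One integral identity shows both that solutions never reach the cut-off and that their projections are independent of $t$ (Lemma 3). This also replaces the nonlinear theorem of Salamon–Zehnder [SZ].
2. *A slow flow* (replacing [O, §5]). The Hamiltonian contains $f$, but the base flow is that of $\eta f$ with $\eta$ small. The curvature terms in the energy estimate are then absorbed by Cauchy–Schwarz (Lemma 2).
3. *No adiabatic limit* ([O, §6, §7.6]). The linearized operator is exactly triangular, so the connection and the symplectic form stay fixed.
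4. *No local subsystems* ([O, §7.2, §7.5]). The local system comes directly from parallel transport. We pass to the limit before computing $E_2$, so the same choices serve all windows $[a,b]$.

No result of [O] is used. We quote the standard analysis of Floer's equation on monotone manifolds, as stated in §2.2. We also quote that the Morse complex with local coefficients computes $H^*(B;\mathcal L)$, with Morse continuation maps inducing the identity (see [BHS]).

## 2. Definitions and standard facts

### 2.1 Geometry

A *negative symplectic fibration* is a bundle $\pi:E\to B$ over a closed symplectic manifold $(B,\beta)$, whose fibre is compact with nonempty boundary. It carries:

- a closed 2-form $\Omega$, nondegenerate on the fibres, such that $\mathrm{Hor}=(\ker d\pi)^{\perp_\Omega}$ is tangent to $\partial E$;
- a vertical outward vector field $Z$ near $\partial E$ with $L_Z\Omega=\Omega$.

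Write $\tilde e$ for the horizontal lift of $e\in TB$, and $\zeta=\zeta^{\rm v}+\zeta^{\rm h}$ for the splitting of a tangent vector. *Negativity* provides a $\beta$-compatible $J_B$ with $\Omega(\tilde e,\widetilde{J_Be})\ge0$ near $\partial E$.

Complete $E$ to $\hat E$ by attaching the *end* $\partial E\times[1,\infty)$, with coordinate $S$ and $Z=S\partial_S$. Sets $\{S\le c\}$ are understood to contain $E$. The flow of $Z$ preserves $\mathrm{Hor}$ and rescales $\Omega$. So on and near the end negativity holds, $\Omega=d\theta$ for $\theta=\iota_Z\Omega$, and both $dS$ and $\theta$ vanish on $\mathrm{Hor}$.

The fibrewise Reeb field $R$ satisfies $\iota_R\Omega=-dS$. Parallel transport $\tau_\gamma$ along a path $\gamma$ preserves $S$ and the restrictions of $\Omega$ and $\theta$ to the fibres. The set $\mathrm{Spec}$ of periods of $R$ has measure zero.

Fix
$$\omega=\epsilon^{-1}\pi^*\beta+\Omega,$$
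with $\epsilon$ so small that $\omega(\tilde e,\widetilde{J_Be})>0$ for $e\neq0$ on $E$, and hence on $\hat E$. Our window $[a,b]$ is the window $[\epsilon a,\epsilon b]$ for $\pi^*\beta+\epsilon\Omega$, as in [O, §7.6]. The hypotheses of the theorem say that $[\beta]=0$ on $\pi_2(B)$, and that $[\omega]=\kappa c_1$ on $\pi_2(E)$ with $\kappa\ge0$.

Call $J=J_V\oplus\tilde J_B$ *split* if $J_B$ is as above and $J_V$ is $\Omega$-compatible. We allow $J_V$ to depend on $t\in S^1$ inside $E$. On the end we require $J$ to be $Z$-invariant with $dS\circ J=-\theta$, so that $JZ=R$.

Split structures form a contractible space, as do tame structures that are split at infinity. This is the usual Cayley transform argument. Write $J=(1+A)J_0(1+A)^{-1}$ with $AJ_0=-J_0A$. For any 2-form $\varpi$ with $\varpi(\cdot,J_0\cdot)\ge0$, the quantity $\varpi((1+A)\zeta,J(1+A)\zeta)$ is concave in $A$. Hence our conditions are convex in $A$.

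We use the norms $|\zeta|^2=\omega(\zeta,J\zeta)$ on $\hat E$ and $|e|^2=\beta(e,J_Be)$ on $B$. The $L^2(S^1)$-norm is $\|\cdot\|$.

### 2.2 Floer's equation

A *capped loop* is a loop $x$ with a spanning disc $\bar x$ in $\hat E$. Two discs are identified if their difference has $c_1=0$. Put
$$\iota_{X_H}\omega=dH,\qquad A_H(x)=-\int\bar x^*\omega-\int H(t,x)\,dt .$$
Following [O], consider triples $(H,J,Y)$ consisting of a Hamiltonian, a tame almost complex structure and a vector field, and the equation
$$u_s+Ju_t=Y,\qquad u:\mathbb R\times S^1\to\hat E. \tag{1}$$
The triple may depend on $t$, and on $s$ in a compact interval. Outside a compact subset of $\hat E$ we require that $H=\lambda(s)S+\mathrm{const}(s)$, that $J$ is split, and that $Y=JX_H=\lambda Z$.

Call the triple *monotone* if $\partial_sH\ge0$ and there is $c>0$ such that, for all $s$ and all loops $x$,
$$\int_{S^1}\omega(\xi,\dot x-X_H)\,dt\ \ge\ c\|\xi\|^2,\qquad \xi:=Y-J\dot x. \tag{2}$$
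This holds with $c=1$ for *ordinary* triples, those with $Y=JX_H$. The left side is $-dA_H(\xi)$. So a solution running from $x_-$ to $x_+$ satisfies
$$c\iint|u_s|^2\le A_{H_-}(x_-)-A_{H_+}(x_+). \tag{3}$$

**Maximum principle.** Suppose that on part of the end $J$ is split and $Y=\lambda Z+V$, with $V$ horizontal and $\lambda'\ge0$. Put $\sigma=S\circ u$. Applying $dS$ and $\theta$ to (1) gives $\sigma_s=\theta(u_t)+\lambda\sigma$ and $\sigma_t=-\theta(u_s)$. Therefore
$$\Delta\sigma=\Omega(u_s,u_t+\lambda R)+\lambda'\sigma\ \ge\ |u_s^{\rm v}|^2+\Omega(V,u_t^{\rm h}). \tag{4}$$
The inequality uses $(u_t+\lambda R)^{\rm v}=Ju_s^{\rm v}$, $u_s^{\rm h}=V-Ju_t^{\rm h}$, and negativity. At infinity $V=0$, so $\sigma$ is subharmonic there and solutions stay in a fixed compact set.

**Floer complexes.** A *datum* $D$ is an $s$-independent monotone triple with $0<\lambda\notin\mathrm{Spec}$ that satisfies the usual nondegeneracy conditions:

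- (i) At each stationary solution, or *orbit*, the asymptotic operator is invertible and has the form $i\partial_t+A(t)$, with $A$ symmetric, in some complex frame.
- (ii) The linearization $D_u$ of (1) is onto at every solution joining two orbits.
- (iii) No $J_t$-holomorphic sphere of Chern number 1 passes through $x(t)$, for any orbit $x$.

The standard analysis consists of Fredholm theory, exponential decay, compactness, gluing and orientations [F, FH, FHS, S]. It uses the relation $Y=JX_H$ only through (i) and (3), and it gives the following.

- A datum has a cochain complex generated by its capped orbits and graded by $|x|=-i_{CZ}(x)$. The differential counts solutions with input $x_+$ and output $x_-$. The complex is finite-dimensional in each degree. The generators with action in $(a,b]$ span a subquotient, with cohomology $FH^*_{[a,b]}(D)$.
- A monotone homotopy from $D_-$ to $D_+$, after a small generic compactly supported perturbation, gives a *continuation map* $FH^*_{[a,b]}(D_+)\to FH^*_{[a,b]}(D_-)$. Deforming the homotopy does not change the map, and concatenation gives composition.

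The perturbation adds an arbitrarily small error to (3). Differences of actions form a closed discrete set, so the action filtration is still respected.

If $H_-\le H_+$, a monotone homotopy exists and is unique up to deformation. Indeed, as observed in [O], condition (2) is convex in $Y$. We can therefore interpolate to $Y=JX_H$ on a large $s$-interval, where the claim is the usual one for ordinary homotopies.

### 2.3 Symplectic cohomology and the local system

As in [V, O], define, degree by degree,
$$FH^*_{[a,b]}(E)=\varprojlim FH^*_{[a,b]}(D).$$
The limit is over data with $H<0$ on $E$, ordered by $H$. Ordinary data are cofinal both here and in the larger class used in [O], so these are Oancea's groups. Cappings are needed to define the action when $\kappa>0$. When the action is single-valued or there is no truncation, our grading simply unrolls the cyclic grading of [O].

For a fibre $F_z$ use the same definition, with ordinary data on $\hat F_z$ and with loops in $\hat F_z$ capped in $\hat E$. A capping determines the degree through $x^*T\hat E=x^*T\hat F_z\oplus T_zB$. This convention is implicit in [O, §7.4], whose $E_1$-page is built from these loops. If $\pi_1F\to\pi_1E$ is injective, it gives the usual group of $F$ with the periodicity of $E$. Otherwise it also includes the classes of loops in $F$ that become contractible in $E$.

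Parallel transport carries fibre data to fibre data. It also transports cappings, by attaching the cylinder swept out by the loop. This cylinder has zero $\omega$-area, and degrees are preserved. So $\tau_\gamma$ induces an isomorphism between the groups $FH^q_{[a,b]}(F_z)$ at the two ends of $\gamma$.

This isomorphism depends only on the homotopy class of $\gamma$, by the usual isotopy argument. Let $\tau_r:\hat F_z\to\hat F_{z'}$, $r\in[0,1]$, come from a homotopy of paths, and let $D$ be a datum in the inverse system of $F_z$. The data $(\tau_r)_*D$ have identical filtered complexes. Choose $D'$ in the inverse system of $F_{z'}$ above all of them. A family of monotone homotopies from $(\tau_r)_*D$ to $D'$ gives a chain homotopy between the maps for $r=0$ and $r=1$. We have thus defined the local system $\mathcal{FH}^q_{[a,b]}(F)$.

## 3. The two estimates

We start with two familiar inequalities.

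**Lemma 1.**

(a) *Every 1-form $\alpha$ and loop $y$ in $B$ satisfy $|\int_y\alpha|\le C\|\alpha\|_{C^1}\|\dot y\|^2$.*

(b) *If $J$ is split and $0<\lambda\notin\mathrm{Spec}$, there is $c_\lambda>0$ such that $\|\dot x+\lambda R\|\ge c_\lambda$ for every loop $x$ in the end.*

*Proof.* (a) Let $\ell\le\|\dot y\|$ be the length of $y$, and let $\ell_0$ be a Lebesgue number of a finite atlas. If $\ell\ge\ell_0$, the integral is at most $\|\alpha\|_{C^0}\ell^2/\ell_0$. Otherwise $y$ lies in a chart. Subtract the constant form $\alpha_{y(0)}$, which is exact. The remainder is $O(\|\alpha\|_{C^1}\ell)$ along $y$.

(b) The projection of the end to $\partial E$ preserves $R$ and does not increase norms, so we may assume $x\subset\partial E$. A sequence with $\|\dot x+\lambda R\|\to0$ would subconverge, by Arzelà–Ascoli, to a 1-periodic orbit of $-\lambda R$. ∎

Fix a cut-off $\chi=\chi(S)\in[0,1]$, equal to $1$ on $\{S\le2\}$ and to $0$ on $\{S\ge3\}$. A *fibred triple* is built from:

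- a split $J$;
- a *radial* function $h$, meaning that $h$ is constant on $E$ away from a collar, depends only on $S$ on the collar, and equals $\lambda S+\mathrm{const}$ on the end, with $\lambda>0$;
- a function $G$ on $S^1\times\hat E$ that vanishes on the end;
- a function $f$ on $B$ and a number $\eta\in(0,1]$.

Put $W=-\eta\nabla f$ and
$$H=h+G-\chi\cdot(f\circ\pi),\qquad Y=JX^{\rm v}_{h+G}+\chi\widetilde W .$$
On the fibre $\hat F_z$ put $K_z=h+G-f(z)$. This Hamiltonian has vector field $X^{\rm v}_{h+G}$ and equals $H$ on $\{S\le 2\}$. We will use the condition
$$|dG(\tilde e)|\le\eta\,|\nabla f|\,|e|\qquad(e\in TB). \tag{5}$$

We say that $f$ is *small* if $\|f\|_{C^2}$ is below a positive threshold depending only on $\lambda$, $J_B$ and the restriction of $J$ to the end. If $\lambda\in\mathrm{Spec}$, small means $f=0$.

**Lemma 2 (energy).** *There are $\eta_0,c>0$, depending only on $\omega$ and $J_B$, such that (2) holds whenever $\eta\le\eta_0$, $f$ is small and (5) holds. If also $\lambda\notin\mathrm{Spec}$, the orbits are exactly the 1-periodic orbits of the $K_z$ with $z\in\mathrm{Crit}f$, and they lie in $\operatorname{int}E$.*

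*Proof.* If $f=0$, then $Y=JX_H$ by (5), and (2) holds. So assume $\lambda\notin\mathrm{Spec}$.

*Loops in $\{S\le2\}$.* Put $y=\pi\circ x$. Here $J\xi^{\rm v}=(\dot x-X_H)^{\rm v}$ and $\xi^{\rm h}=\widetilde W-J\dot x^{\rm h}$. Since $dh$ vanishes on $\mathrm{Hor}$,
$$\begin{aligned}\omega(\xi,\dot x-X_H)&=|\xi^{\rm v}|^2+\omega(\xi^{\rm h},\dot x^{\rm h})+dH(\xi^{\rm h})\\&=|\xi^{\rm v}|^2+|\dot x^{\rm h}|^2+\eta|\nabla f|^2+\big[df(J_B\dot y)+\omega(\widetilde W,\dot x^{\rm h})+dG(\xi^{\rm h})\big].\end{aligned}$$
Put $P=\|\dot x^{\rm h}\|$ and $M=\|\nabla f(y)\|$. On this compact region $|\tilde e|$ and $|e|$ are comparable, so $\|\xi^{\rm h}\|\le P+C\eta M$. By Lemma 1(a) and (5), the integral of the bracket has absolute value at most
$$C\big(\|f\|_{C^2}P^2+\eta PM+\eta^2M^2\big)\le C'\big(\|f\|_{C^2}+\sqrt\eta\big)(P^2+\eta M^2).$$
For $\eta$ and $f$ small, the left side of (2) is therefore at least
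$$\|\xi^{\rm v}\|^2+\tfrac12(P^2+\eta M^2)\ge c\|\xi\|^2 .$$
In particular, $\xi=0$ forces $P=M=0$, so that $x$ is an orbit of $K_z$ for a critical point $z$. The converse is clear. Such orbits avoid the end because $\lambda\notin\mathrm{Spec}$.

*Loops meeting $\{S\ge2\}$.* On the end, $J\xi=\dot x+\lambda R+\chi J\widetilde W$. If $x$ stays in the end, Lemma 1(b) gives $\|\xi\|\ge c_\lambda/2$ for small $f$. Otherwise $x$ crosses $\{1\le S\le2\}$, where $dS(\dot x)=dS(J\xi)$, and so $\|\xi\|\ge1/C$. In both cases $\|\xi\|$ has a positive lower bound.

The field $Y-JX_H$ is supported in $\{S\le3\}$ and is horizontal on $E$. By (5) it has size $O(\|f\|_{C^1})$. So the left side of (2) is at least $\|\xi\|^2-C\|f\|_{C^1}\|\xi\|$, which is at least $\frac12\|\xi\|^2$ for small $f$. ∎

The next lemma is the main step. It adds the area of the projected curve to an integrated maximum principle, the latter in the spirit of Abouzaid–Seidel [AS].

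**Lemma 3 (projection).** *Consider a fibred triple, possibly depending on $s$, with $\lambda'\ge0$ and with $f$ small for each $s$. Let $u$ solve (1) and converge exponentially at each end to a loop in the interior of a fibre of $E$. Then $u$ stays in $E$, and $\pi\circ u$ is independent of $t$. Moreover, no strip $(s_0,s_1)\times S^1$ on which $\lambda\notin\mathrm{Spec}$ is mapped into $\partial E$.*

*Proof.* Formula (4) holds on the end with $V=\chi\widetilde W$. In particular $\sigma\le3$ by the maximum principle.

Put $w=\max(\sigma-1,0)$, extended by zero where $u\in E$. This function is Lipschitz, has compact support, and satisfies $0\le w\le2$. The map $y=\pi\circ u$ closes up to a sphere in $B$. Asphericity and integration by parts give
$$\iint\Big(\beta(y_s,y_t)+|\nabla w|^2+w\,\Delta\sigma\Big)\,dt\,ds=0. \tag{6}$$
Fix $s$, let $I$ be the inner integral, and put
$$m=\max_t w,\qquad Q=\int_{S^1}\big(|y_t|^2+|\nabla w|^2+w|u_s^{\rm v}|^2\big)\,dt .$$
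We claim that $I\ge Q/2$.

Projecting (1) gives $y_s+J_By_t=\chi W$, so
$$\beta(y_s,y_t)=|y_t|^2+\beta(W,y_t)-(1-\chi)\beta(W,y_t).$$
Apply Lemma 1(a) to the second term, the bound $0\le1-\chi\le w$ to the third, and (4) to $\Delta\sigma$. This yields
$$I\ge Q-C\|W\|_{C^1}\big(\|y_t\|^2+m\|y_t\|\big).$$
If $\lambda\in\mathrm{Spec}$, then $W=0$ and the claim holds. Otherwise, since $f$ is small and $\|y_t\|^2\le Q$, it suffices to show $m^2\le C_\lambda Q$. There are two cases.

- If $\min_tw\le m/2$, then $Q\ge\|w_t\|^2\ge m^2/4$.
- If $\min_tw>m/2$, the loop lies in $\{1\le S\le3\}$. Using $m\le2$, the identity $|u_s^{\rm v}|=|(u_t+\lambda R)^{\rm v}|$ and Lemma 1(b), we get
$$Q\ge\frac m2\big(\|y_t\|^2+\|u_s^{\rm v}\|^2\big)\ge\frac mC\|u_t+\lambda R\|^2\ge\frac{c_\lambda^2}{2C}\,m^2 .$$

This proves the claim. By (6), $Q=0$ for almost every $s$. Hence $y_t\equiv0$ and $w\equiv0$.

Finally, on a strip mapped into $\partial E$, formula (4) gives $u_s^{\rm v}=0$. Then $u_t=-\lambda R$, so $\lambda\in\mathrm{Spec}$. ∎

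## 4. The Floer complex of a fibred datum

From now on $\eta\le\eta_0$ and $f$ is small. A *fibred datum* is a datum given by a fibred triple that satisfies (5), with $f$ Morse and $\nabla f$ Morse–Smale.

### 4.1 Solutions

By Lemma 3, a solution $u$ lies over a path $\gamma$ with $\gamma'=W(\gamma)$. Identify the fibres along $\gamma$ by parallel transport. Then (1) becomes the ordinary continuation equation in a single fibre:
$$u_s+J_V\big(u_t-X_{K_{\gamma(s)}}\big)=0. \tag{7}$$
Conversely, solutions of (7) stay in $\{S\le1\}$ by the maximum principle in the fibre, so they solve (1). The coefficients of (7) converge exponentially as $s\to\pm\infty$, which suffices for the usual theory.

By (5), the derivative of $K$ along $\widetilde W$ is
$$\eta|\nabla f|^2+dG(\widetilde W)\ge(\eta-\eta^2)|\nabla f|^2\ge0 .$$
So the homotopy in (7) is monotone whenever $\partial_sK_z\ge0$ for each fixed $z$. If $\gamma$ runs from $z_-$ to $z_+$, write
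$$\phi_\gamma:FH^*_{[a,b]}(K_{z_+})\to FH^*_{[a,b]}(K_{z_-})$$
for the continuation map, with the two fibres identified by $\tau_\gamma$.

### 4.2 Linearization

On $\{S<2\}$, equation (1) projects to $y_s+J_By_t=W$. Differentiating gives
$$\pi_*D_u=D_\gamma\,\pi_*,$$
where $D_\gamma$ is the linearization in the base. So $D_u$ is triangular. Its diagonal blocks are $D_\gamma$ and the linearization $D_u^{\rm v}$ of (7).

In a unitary frame, $D_\gamma=\partial_s+i\partial_t+A(s)$. We have $\sup|A|<2\pi$, provided $f$ is small and $J_B$ varies slowly with $s$. On functions of mean zero in $t$, Fourier expansion shows that $\partial_s+i\partial_t$ has an inverse of $L^2$-norm at most $1/2\pi$. Thus, as in [SZ], $D_\gamma$ is the direct sum of an invertible operator and the Morse-theoretic operator $\partial_s+A(s)$.

Near a critical point $z$, trivialize $\hat E$ by radial parallel transport. By (5), $X^{\rm v}_{h+G}$ is independent of the base point to first order at $z$. The asymptotic operator of an orbit over $z$ is therefore the direct sum of its fibre operator and $J_B\partial_t+\eta\operatorname{Hess}_zf$. So (i) holds if $f$ is Morse and the $K_z$ are nondegenerate at its critical points, and then
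$$|x|_E=|x|_F+\operatorname{ind}z-n. \tag{8}$$

The triangular form also gives $\det D_u\cong\det D_\gamma\otimes\det D_u^{\rm v}$, compatibly with gluing. Orient each generator by an orientation of the unstable manifold of $z$ and an orientation of the fibre generator. With the usual Koszul convention, the sign of a solution over an isolated $\gamma$ is then the Morse sign $n_\gamma$ times its sign as a solution of (7).

### 4.3 Existence of fibred data

Fix $J_B$, the structure $J$ on the end, a radial $h$ with $\lambda\notin\mathrm{Spec}$, and a small Morse–Smale $f$. We show that these extend to a fibred datum with $G$ arbitrarily small.

On each critical fibre choose a small $G$, supported in the interior, that makes $K_z$ nondegenerate. Extend it by radial parallel transport and a bump function on $B$ equal to $1$ near $z$. Then $dG|_{\rm Hor}$ vanishes over $\mathrm{Crit}f$, while $|\nabla f|\ge C^{-1}\operatorname{dist}(\cdot,\mathrm{Crit}f)$. So for small enough $G$, condition (5) holds with $\eta/2$ in place of $\eta$.

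Choose $J_V$ generic in the interior of each critical fibre. This gives (ii) for solutions over constant $\gamma$. It also gives (iii), because holomorphic spheres project to points of $B$.

Now perturb $G$ inside $E$, away from the preimages of small disjoint balls around the critical points. Let $u$ lie over a nonconstant $\gamma$. By the last part of Lemma 3, $u$ maps some open set $U$ into the region where perturbations are allowed. The map $(s,t)\mapsto(\gamma(s),t)$ is an embedding, so variations of $G$ produce every vertical field along $u$ supported in $U$.

A cokernel element of $D_u^{\rm v}$ orthogonal to all these fields vanishes on $U$, and hence everywhere by unique continuation. Since $D_\gamma$ is onto, the universal linearized operator is onto. The Sard–Smale theorem gives (ii) for generic small perturbations, and these preserve (5).

If $\gamma$ is isolated up to translation, then $D_u^{\rm v}$ itself is onto. This follows from the snake lemma, since $\ker D_\gamma$ is spanned by $\pi_*u_s$.

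### 4.4 The filtration

For a fibred datum put $\mu=\|f\|_{C^0}+\|G\|_{C^0}$. Write $D_-\prec D_+$ if $h_-+\mu_-\le h_+-\mu_+$.

**Proposition 4.** *Filter the complex of a fibred datum $D$ by the conditions $\operatorname{ind}z\ge n+p$.*

(a) *The differential preserves this filtration, and*
$$E_1^{p,q}(D)=\bigoplus_{\operatorname{ind}z=n+p}FH^q_{[a,b]}(K_z),\qquad d_1=\sum_\gamma n_\gamma\phi_\gamma ,$$
*where $\gamma$ runs over the gradient lines of index difference one.*

(b) *Suppose that $D_-\prec D_+$, and that the unstable manifolds of $W_-$ are transverse to the stable manifolds of $W_+$. Then the continuation map is induced by a filtered chain map, which acts on $E_1$ as $\sum n_\gamma\phi_\gamma$. Here $\gamma$ runs over the paths that follow first $W_-$ and then $W_+$, between critical points of equal index.*

*Proof.* (a) A nonconstant gradient line strictly lowers the index. Constant lines contribute the fibre differentials. A line of index difference one contributes $n_\gamma$ times the count of solutions of (7). The degrees are given by (8).

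(b) Join the two data by fibred triples in three stages.

1. Use $(h_-+(1-r)\mu_-,\ rG_-,\ rf_-)$, with $r$ decreasing from $1$ to $0$.
2. With $f=G=0$, interpolate linearly from $h_-+\mu_-$ to $h_+-\mu_+$, and move slowly from $J_-$ to $J_+$.
3. Use $(h_+-(1-r)\mu_+,\ rG_+,\ rf_+)$, with $r$ increasing from $0$ to $1$.

Throughout, $f$ is small, (5) holds, and both $H$ and $K_z$ are nondecreasing in $s$. By Lemma 2 the homotopy is monotone.

A base path $\gamma$ rests during stage 2. Its resting point identifies it with a point of the intersection of an unstable manifold of $W_-$ and a stable manifold of $W_+$. By transversality, $D_\gamma$ is onto and $\operatorname{ind}z_-\ge\operatorname{ind}z_+$.

A small $s$-dependent perturbation of $G$ during stage 1 achieves regularity, by the argument of §4.3. Lemma 3 still applies, since it does not require (5). So the chain map is filtered. When the two indices agree, $D_\gamma$ is invertible and $\gamma$ contributes $n_\gamma\phi_\gamma$. ∎

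## 5. Proof of the theorem

Fix $J_B$ and a Morse–Smale function $f$. Choose radial functions $h_k$ such that:

- $h_k<0$ on $E$, and $h_k\to0$ uniformly on $E$;
- the slopes lie outside $\mathrm{Spec}$ and tend to infinity;
- $\inf(h_{k+1}-h_k)>0$.

These functions are cofinal. By §4.3 there are fibred data $D_1\prec D_2\prec\cdots$ built from the $h_k$ and small positive multiples of $f$. Their Hamiltonians $H_k$ and $K_{k,z}$ lie between $h_{k-1}$ and $h_{k+1}$. So they are cofinal for $E$ and for each critical fibre, respectively.

**Construction and convergence.** Proposition 4 gives a tower of spectral sequences. Define
$$E_r^{p,q}(a,b)=\varprojlim_k E_r^{p,q}(D_k).$$
All terms are finite-dimensional, and $\varprojlim$ is exact on towers of finite-dimensional vector spaces. The limit is therefore a spectral sequence. Every filtration is confined to $-n\le p\le n$, so it converges to
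$$\varprojlim_k FH^*_{[a,b]}(D_k)=FH^*_{[a,b]}(E).$$

**The second page.** All the base flows are positive multiples of $-\nabla f$, so only constant paths occur in Proposition 4(b). The maps of the tower thus act on $E_1$ by continuation in the critical fibres, and
$$E_1^{p,q}(a,b)=\bigoplus_{\operatorname{ind}z=n+p}FH^q_{[a,b]}(F_z).$$
Let $\gamma$ be a gradient line, and identify its end fibres by $\tau_\gamma$. The maps $\phi_\gamma$ are then continuation maps between two cofinal sequences of the same inverse system, so their limit is the identity. In other words, $\varprojlim\phi_\gamma$ is parallel transport in $\mathcal{FH}^q_{[a,b]}(F)$.

Hence $(E_1,d_1)$ is the Morse complex of $f$ with these local coefficients, and
$$E_2^{p,q}(a,b)\cong H^{n+p}\big(B;\mathcal{FH}^q_{[a,b]}(F)\big).$$

**Truncation.** None of the choices depends on $a$ or $b$. For $a\ge a'$ and $b\ge b'$, the chain-level truncation maps preserve the filtration and commute with the maps of the tower. They therefore induce a morphism of spectral sequences. On $E_2$ it is induced by truncation in the fibre, and on the abutment it is truncation for $E$.

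**Canonicity.** Let $(D_k')$ come from other choices, including $J_B'$ and $f'$. By comparing both with a generic third choice, we may assume that the unstable manifolds of $f$ are transverse to the stable manifolds of $f'$. After passing to a subsequence of $(D'_k)$, we have $D_k\prec D_k'$.

Proposition 4(b) gives morphisms $E_r(D_k')\to E_r(D_k)$. On $E_1$ they equal $\sum n_\gamma\phi_\gamma$, and the paths $\gamma$ are independent of $k$ up to parametrization. By functoriality of continuation in the fibre, these morphisms commute with the two towers on $E_1$, and hence on every later page.

In the limit, the map on $E_1$ is the Morse continuation map with coefficients in $\mathcal{FH}^*_{[a,b]}(F)$. It induces the identity on $E_2$, and so an isomorphism on all later pages. On the abutment the map is a limit of continuation maps between cofinal sequences, so it is the identity of $FH^*_{[a,b]}(E)$. It is filtered and is an isomorphism on the graded pieces, so the two finite filtrations coincide.

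Thus the pages from $E_2$ on, their differentials, and the filtration of the abutment are independent of all choices. ∎

**Remark.** The spectral sequence is also independent of $\epsilon$. The same ingredients can be chosen for any two allowed values of $\epsilon$. Equation (1) is then the same for both. The actions of the orbits also agree, because $\beta$ vanishes on spheres.

## References

- [AS] M. Abouzaid, P. Seidel, *An open string analogue of Viterbo functoriality*, Geom. Topol. 14 (2010).
- [BHS] A. Banyaga, D. Hurtubise, P. Spaeth, *Twisted Morse Complexes*, Lecture Notes in Mathematics, Springer, 2024.
- [F] A. Floer, *Symplectic fixed points and holomorphic spheres*, Comm. Math. Phys. 120 (1989).
- [FH] A. Floer, H. Hofer, *Coherent orientations for periodic orbit problems in symplectic geometry*, Math. Z. 212 (1993).
- [FHS] A. Floer, H. Hofer, D. Salamon, *Transversality in elliptic Morse theory for the symplectic action*, Duke Math. J. 80 (1995).
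- [H] M. Hutchings, *Floer homology of families I*, Algebr. Geom. Topol. 8 (2008).
- [O] A. Oancea, *Fibered symplectic cohomology and the Leray–Serre spectral sequence*, J. Symplectic Geom. 6 (2008).
- [R] A. Ritter, *Floer theory for negative line bundles via Gromov–Witten invariants*, Adv. Math. 262 (2014).
- [S] D. Salamon, *Lectures on Floer homology*, IAS/Park City Math. Ser. 7, AMS, 1999.
- [SZ] D. Salamon, E. Zehnder, *Morse theory for periodic solutions of Hamiltonian systems and the Maslov index*, Comm. Pure Appl. Math. 45 (1992).
- [V] C. Viterbo, *Functors and computations in Floer homology with applications I*, Geom. Funct. Anal. 9 (1999).
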